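\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sy}{\mathfrak{sp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Einstein metrics attached to standard chains]{Non-naturally reductive Einstein metrics attached to standard chains of arbitrary length}
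\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yan and Deng constructed an invariant Einstein metric on a standard homogeneous Einstein manifold $G/H$, with $G$ simple, from two nested intermediate subgroups. We treat chains of any length $r\ge2$ in any compact semisimple group, and prove uniqueness as well as existence. Apart from three small cases and an arithmetic resonance in symplectic groups, the metrics adapted to such a chain include exactly $2^r$ Einstein metrics up to scaling, one for each subchain. They are pairwise non-homothetic, and we determine which of them are naturally reductive. In all cases $G/H$ carries at least $2^r$ non-homothetic invariant Einstein metrics.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: 53C25, 53C30.

\medskip
\noindent\textbf{Key words}: Einstein metrics, naturally reductive metrics, standard homogeneous Einstein manifolds, chains of subgroups
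\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is Einstein if its Ricci tensor is a constant multiple of the metric. For invariant metrics on a compact homogeneous space this is a system of algebraic equations. Many solutions are known, but the system can seldom be solved completely once the number of unknowns is large. We refer to \cite{Be} for background, and to \cite{BF} for upper bounds on the number of isolated solutions.

Let $G$ be a compact semisimple Lie group and $B$ the negative of its Killing form. The metric $g_B$ induced by $B$ on a coset space is called standard. Wang and Ziller \cite{WZ} classified the standard Einstein metrics for simple $G$. Extending work of D'Atri and Ziller \cite{DZ}, they obtained a second Einstein metric by rescaling the fibres of a fibration $G/H\to G/K$ between two such spaces. For related constructions with non-simple $G$, see \cite{Ar,CNN,LW,Si}.

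The closest work to ours is that of Yan and Deng \cite{YD1,YD}, who used two intermediate subgroups $H\subset K\subset L\subset G$. Their main theorem \cite[Theorem 1.2]{YD} concerns two tables of such quadruples with $G$ simple. With three types of exceptions, it gives an Einstein metric which comes from neither of the two fibrations alone. The proof reduces the problem to one cubic equation.

We consider chains of any \emph{length} $r$,
\begin{equation}\label{chain}
H=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_r\subsetneq K_n=G,\qquad n=r+1.
\end{equation}
The chain is \emph{standard} if each member satisfies the conditions imposed in \cite{YD} (Definition \ref{def}). Thus the standard metric of $G/K_i$ is Einstein, with Casimir constant $\kappa_i$, and the part of $K_i$ acting effectively on $K_i/H$ has Killing form $-c_iB$. Put $\fm_i=\fk_i\ominus\fk_{i-1}$. The invariant metrics
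\begin{equation}\label{gx}
g_x=x_1B|_{\fm_1}+\cdots+x_nB|_{\fm_n},\qquad x_i>0,
\end{equation}
are called \emph{adapted} to the chain, and \emph{strictly adapted} if $x_i\ne x_{i+1}$ for all $i$. Omitting some of $K_1,\dots,K_r$ gives $2^r$ subchains, and each adapted metric is strictly adapted to exactly one of them.

One number governs the Einstein equation. When it is nonpositive our arguments need no classification. The first theorem lists the remaining chains.

\begin{thm}\label{main1}
For a standard chain, $\ep=c_i-\kappa_i$ is independent of $i\in\{1,\dots,r\}$. If $r\ge2$ and $\ep>0$, then the chain is a product of chains from Table A which have the same constants $c_i,\kappa_i$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main2}
A standard chain of length $r\ge2$ in a compact semisimple Lie group has exactly one strictly adapted Einstein metric up to scaling, unless it is a product of copies of one of the following chains, in which case it has none:
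\begin{enumerate}
\item Type A.3: $\R^4\subset\su(3)\oplus\R^2\subset\so(6)\oplus\R\subset\so(8)$;
\item Type A.5: $\R^6\subset\so(8)\oplus\R^2\subset\so(10)\oplus\R\subset\mf e_6$;
\item Type A.1 with $0\subset4\sy(1)\subset2\sy(2)\subset\sy(4)$;
\item Type A.1 with a resonant sequence $(N_0,\dots,N_n)$.
\end{enumerate}
The metric is not naturally reductive with respect to any transitive group of isometries. If $\ep\le0$, it satisfies $x_1<\cdots<x_n$.
\end{thm}

We call the chains excluded here \emph{exceptional}. Resonance is an explicit arithmetic condition (Definition \ref{res}). It forces
\[
(N_0,N_1,N_2)=(k,2k,4k),\qquad k\text{ even},\qquad 16k^2<N_3\le18k^2+4k .
\]
For $r=2$ it means that moreover $N_3=18k^2+4k$, which is the infinite family of exceptions in \cite{YD}. For $r=3$ it never occurs. We have not been able to decide whether it occurs for some $r\ge4$, although any given sequence can be tested by a finite computation with rational numbers.

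Theorem \ref{main2} adds to \cite{YD} even for $r=2$ and $G$ simple. Uniqueness of the relevant root of the cubic is asserted in the proof given there, but the argument shows only existence. Also, the quadruple (1) is missing from the tables of \cite{YD}, and is a further exception. Applying the theorem to all subchains, we obtain the following count.

\begin{thm}\label{main3}
Consider a standard chain of length $r\ge2$, and let $\ell$ be the number of its exceptional subchains.
\begin{enumerate}
\item Up to scaling there are exactly $2^r-\ell$ adapted Einstein metrics, except for products of Type A.3, where $g_B$ is the only one. In particular there are exactly $2^r$ if $\ep\le0$.
\item These metrics are pairwise non-homothetic. The naturally reductive ones are $g_B$ and, when $H=\{e\}$, the $r$ metrics of the subchains of length one.
\item Without exception, $G/H$ has at least $2^r$ pairwise non-homothetic invariant Einstein metrics.
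\end{enumerate}
\end{thm}

\begin{center}
Table A: Standard chains with $r\ge2$ and $\ep>0$

\medskip
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type A&$\fg$&$\fh$&$\fk_1$&$\fk_2$&$(\ep;N_0,\dots,N_n)$\\ \hline
1&$\sy(N)$&$(N/N_0)\sy(N_0)$ or $0$&\multicolumn{2}{c|}{$\fk_i=(N/N_i)\sy(N_i)$}&$(1/2;N_0,\dots,N)$\\ \hline
2&$\so(8)$&$0$&$\fg_2$&$\so(7)$&$(2;-2,0,1,2)$\\ \hline
3&$\so(8)$&$\R^4$&$\su(3)\oplus\R^2$&$\so(6)\oplus\R$&$(1;0,1,2,4)$\\ \hline
4&$\mf f_4$&$0$&$\so(8)$&$\so(9)$&$(5/2;-5/2,1,2,4)$\\ \hline
5&$\mf e_6$&$\R^6$&$\so(8)\oplus\R^2$&$\so(10)\oplus\R$&$(2;-1,2,4,8)$\\ \hline
6&$5\mf e_6$&$\Delta\so(8)\oplus\R^{10}$&$5\so(8)\oplus\R^{10}$&$5\so(10)\oplus\R^5$&$(2;-4/5,2,4,8)$\\ \hline
7&$\mf e_7$&$7\su(2)$&$\so(8)\oplus3\su(2)$&$\so(12)\oplus\su(2)$&$(1;2,4,8,16)$\\ \hline
\end{tabular}}
\end{center}

\begin{rem}
We write $m\fa$ for a sum of $m$ copies of $\fa$, and $\Delta$ for a diagonal. The last column gives the numbers of Lemma \ref{const}, multiplied by the dual Coxeter number of a simple ideal of $\fg$. In Type A.1 the length is arbitrary and each $N_i$ is a proper divisor of $N_{i+1}$, except that $N_0=-1/2$ when $\fh=0$. Throughout, $G$ is simply connected and its subgroups are closed and connected.
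\end{rem}

Section 2 collects the known results that we use. Section 3 defines and classifies standard chains. Section 4 computes isometry groups and Ricci curvature, and Section 5 proves Theorems \ref{main2} and \ref{main3}. The key step there is a quadratic form which is monotone along the chain; it shows that all solutions have the same local degree. Two appendices contain the case-by-case and arithmetic arguments.

\section{Naturally reductive metrics and standard Einstein metrics}

Let $\fm=\fh^\perp$, identified with the tangent space of $G/H$ at the origin $o$. The canonical connection $\nabla^0$ of this decomposition makes all $G$-invariant tensors parallel. The Levi-Civita connection of an invariant metric $g$ differs from $\nabla^0$ by the tensor $\frac12[X,Y]_\fm+U(X,Y)$, where
\begin{equation}\label{U}
2g(U(X,Y),Z)=g([Z,X]_\fm,Y)+g(X,[Z,Y]_\fm).
\end{equation}
The transvection group of $\nabla^0$ has Lie algebra $\fm+[\fm,\fm]$ and is normal in the affine group of $\nabla^0$; see \cite{Re}. If $\fh$ contains no nonzero ideal of $\fg$, then $\fm+[\fm,\fm]=\fg$.

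A metric is \emph{naturally reductive} if, for some connected transitive group of isometries and some reductive decomposition, the canonical connection has the same geodesics as the metric. Examples are $g_B$ and the left invariant metrics $x_1B|_{\fk}+x_2B|_{\fk^\perp}$ on $G$ \cite{DZ}.

The Casimir operator of a subalgebra $\fk$ is $-\sum(\ad X_a)^2$, where $\{X_a\}$ is a $B$-orthonormal basis of $\fk$.

\begin{thm}[\cite{WZ}; see also \cite{LL}]\label{WZ}
The standard metric of $G/K$ is Einstein if and only if the Casimir operator of $\fk$ is scalar on $\fk^\perp$. If this holds, $G$ is exceptional, $\fk\ne0$ and $\fk^\perp$ is reducible, then $\fk$ is a Cartan subalgebra of $\mf e_6,\mf e_7$ or $\mf e_8$, or one of the following:
\begin{itemize}
\item $\so(8)$ in $\mf f_4$;
\item $\so(8)\oplus\R^2$, $3\so(3)$, $\su(2)\oplus\so(6)$ in $\mf e_6$;
\item $\so(8)\oplus3\su(2)$, $\so(8)$, $7\su(2)$ in $\mf e_7$;
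\item $\so(5)$, $\so(9)$ (two classes), $2\su(3)$, $2\so(5)$, $2\su(5)$, $2\so(8)$, $4\so(3)$, $4\su(3)$, $8\su(2)$ in $\mf e_8$.
\end{itemize}
\end{thm}

We denote by $I_0$ the identity component of the isometry group of a given metric.

\begin{thm}[\cite{OT,On}]\label{OT}
Let $G$ be simple. For a left invariant metric on $G$, the left translations form a normal subgroup of $I_0$. If $H$ has maximal rank, then $I_0$ has Lie algebra $\fg$ for every invariant metric on $G/H$, unless $G/H$ is $\mathrm{Sp}(m)/\mathrm{Sp}(m-1)\mathrm U(1)$, $\mathrm{SO}(2m+1)/\mathrm U(m)$, $G_2/\mathrm{SU}(3)$ or $G_2/\mathrm U(2)$.
\end{thm}

\section{Classification of standard chains}

For a chain \eqref{chain}, let $\bar\fk_i$ be the ideal of $\fk_i$ generated by $\fk_i\ominus\fh$. Its orthogonal complement in $\fk_i$ is the largest ideal of $\fk_i$ contained in $\fh$.

\begin{defn}\label{def}
The chain is \emph{standard} if
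\begin{enumerate}
\item $\fk_r$ contains no nonzero ideal of $\fg$;
\item the standard metrics of $G/K_0,\dots,G/K_r$ are Einstein;
\item for $1\le i\le r$, the Killing form of $\bar\fk_i$ is $-c_iB|_{\bar\fk_i}$ with $c_i>0$.
\end{enumerate}
\end{defn}

Condition (1) is automatic for simple $G$, and then the case $r=2$ gives the standard quadruples of \cite{YD}. The condition says that $\fk_r$ acts faithfully on $\fm_n$. Subchains of standard chains are standard.

Let $C_i$ be the Casimir operator of $\fk_i$, and put $c_n=1$. Then
\begin{equation}\label{C}
C_i=c_i\ \text{ on }\fm_1+\dots+\fm_i,\qquad C_i=\kappa_i\ \text{ on }\fm_{i+1}+\dots+\fm_n,
\end{equation}
and $\kappa_0=0$ only if $\fh=0$. Put $\fm_0=\fh$ and $C_{-1}=0$. With $B$-orthonormal bases $\{e^j_a\}$ of $\fm_j$, define bilinear forms $T_{jl}=T_{lj}$ on $\fm$ by
\[
T_{jl}(X,Y)=\sum_{a,b}B([e^j_a,e^l_b],X)\,B([e^j_a,e^l_b],Y).
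\]

\begin{lem}\label{const}
For a standard chain with $r\ge1$ there are numbers $\ep$ and $N_0<\dots<N_n$ such that
\[
\kappa_i=N_i+\ep\quad(0\le i\le r),\qquad c_i=N_i+2\ep\quad(1\le i\le n).
\]
Put $d_j=N_j-N_{j-1}$. For $j\ge1$ and $l>j$,
\begin{equation}\label{T}
T_{jl}=d_jB|_{\fm_l},\qquad T_{jj}=(c_j-2\kappa_{j-1})B|_{\fm_j}+d_j\sum_{1\le i<j}B|_{\fm_i}.
\end{equation}
In particular $N_j-2N_{j-1}=c_j-2\kappa_{j-1}\ge0$, with equality only if $[\fm_j,\fm_j]\subset\fk_{j-1}$.
\end{lem}

\begin{proof}
For $1\le i<j\le n$, the sum $\sum|[e^i_a,e^j_b]|^2$ is the trace of $C_i-C_{i-1}$ on $\fm_j$, and also that of $C_j-C_{j-1}$ on $\fm_i$. Hence
\[
\frac{\kappa_i-\kappa_{i-1}}{\dim\fm_i}=\frac{c_j-c_{j-1}}{\dim\fm_j}.
\]
Taking first $j=n$ and then $i=1$ shows that all these quotients are equal. They are positive because $[\fm_1,\fm_n]\ne0$. This gives $\ep$ and the $N_i$.

For $0\le j<l$ we have $[\fm_j,\fm_l]\subset\fm_l$, so $T_{jl}$ is the part of $B((C_j-C_{j-1})\cdot,\cdot)$ on $\fm_l$. Since $\sum_{l\ge0}T_{jl}=B((C_j-C_{j-1})\cdot,\cdot)$, both formulas follow from \eqref{C}. Finally, $T_{jj}$ is positive semidefinite.
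\end{proof}

A subchain has the same $\ep$, and its numbers $N_i$ form a subsequence. There are arbitrarily long standard chains with each sign of $\ep$. Chains of block diagonal subgroups with equal blocks have $\ep<0$ in orthogonal groups, $\ep=0$ in special unitary groups and $\ep>0$ in symplectic groups. Chains of diagonal subgroups $F^p\subset F^{pq}\subset\cdots$, with $F$ simple, have $\ep=0$. The constants of all these examples are computed in \cite{YD}.

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is part of Lemma \ref{const}. Let $r\ge2$ and $\ep>0$. For $1\le i\le r$, the operator $(C_i-c_i)(C_i-C_0)$ vanishes on $\bar\fk_i$ and on $\fk_i\ominus\bar\fk_i$, and equals $-\ep(\kappa_i-\kappa_0)\neq0$ on $\fk_i^\perp$. It preserves each ideal of $\fg$. Thus its kernel $\fk_i$ is the sum of its intersections with the simple ideals of $\fg$.

Fix a simple ideal $\fs$, and put $\fl_i=\fk_i\cap\fs$ and $\bar\fl_i=\bar\fk_i\cap\fs$. The operators $C_0,\dots,C_r$ have distinct eigenvalues on $\fs\ominus\fl_r\ne0$. Hence $\bar\fl_1\ne0$ and $\fl_1\subsetneq\dots\subsetneq\fl_r\subsetneq\fs$.

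We claim that each simple ideal $\fa$ of $\bar\fl_i$ has Dynkin index one in $\fs$. Let $\theta$ be its highest root and $2\rho$ the sum of its positive roots. The positive roots which are neither equal nor orthogonal to $\theta$ come in pairs with sum $\theta$. So a dominant weight $\lambda$ with $(\lambda,\theta)\ge(\theta,\theta)$ satisfies $(\lambda,\lambda+2\rho)\ge(\theta,\theta+2\rho)$. But the Casimir operator of $\fa$ is $c_i$ on $\fa$ and at most $\kappa_i<c_i$ on $\fs\ominus\fa$. Hence no such $\lambda$ occurs in $\fs\ominus\fa$. The top eigenspace of $\ad\theta^\vee$ on $\fs_\C$ is therefore the root space of $\theta$. This must be a long root space of $\fs$, and the claim follows.

It remains to determine the $\fl_i$ and $\fh$. This is done in Appendix A.
\end{proof}

\section{Isometries and Ricci curvature of the adapted metrics}

In this section the chain is standard of length $r\ge1$. The next proof uses the torus action attached to a chain of subgroups by Thimm \cite{Th} and by Guillemin and Sternberg \cite{GS}. Its last step follows Reggiani \cite{Re}. The geodesics of the metrics \eqref{gx} are described in \cite{So}.

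\begin{prop}\label{iso}
Suppose that the $x_i$ are pairwise distinct and that one of the following holds:
\begin{enumerate}
\item[(a)] $x_1<\dots<x_n$;
\item[(b)] the chain is a product of chains in simple groups, and either $H=\{e\}$ or every factor of $G/H$ is $\mathrm{Sp}(N)/\mathrm{Sp}(k)^{N/k}$.
\end{enumerate}
Then $I_0$ has Lie algebra $\fg$ if $H\ne\{e\}$, and $\fg\oplus\fk_1$ if $H=\{e\}$. It preserves the distributions $\fm_i$ and the tensor $[\,,\,]_\fm$.
\end{prop}

\begin{proof}
It suffices to show that $G$ is normal in $I_0$. Indeed, a complementary ideal then consists of $G$-invariant vector fields, and there are none if $\kappa_0>0$. If $H=\{e\}$, a left invariant field $X$ is Killing exactly when $\ad X$ preserves every $\fm_i$. Since $\kappa_1>0$, this means $X\in\fk_1$.

In case (b) normality follows from Theorem \ref{OT}, because $I_0$ of a compact Riemannian product is the product of the groups $I_0$ of the factors. Now assume (a).

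\emph{Step 1.} Write $T^*(G/H)=G\times_H\fm$, and let $P_i$ be the $\fk_i$-component of $P\in\fm$. The geodesic flow has Hamiltonian
\[
\mathcal H=\tfrac12\sum_{i=1}^ny_iB(P_i,P_i),\qquad y_i=\frac1{x_i}-\frac1{x_{i+1}}>0\ \ (i\le r),\quad y_n=\frac1{x_n}.
\]
Let $\mu_i$ be the point of a fixed closed Weyl chamber of $\fk_i$ conjugate to $P_i$. The centralizers of all $P_i$ in $\fk_i$ have minimal dimension on an open dense set. Let $\Omega$ be one of its components. On $\Omega$, the map $\mu_i$ takes values in one open face of the chamber and is smooth. The span $\mf t_i$ of that face is the Lie algebra of a torus.

For $\theta\in\mf t_i$ and $P_i=\Ad(k)\mu_i$, with $k\in K_i$, put $Z=\Ad(k)\theta$. The function $B(\mu_i,\theta)$ has $P$-gradient $Z_\fm$, and its Hamiltonian flow is
\[
[a,P]\longmapsto[a\exp(tZ),\Ad(\exp(-tZ))P].
\]
This fixes $P_j$ for $j\le i$ and conjugates $P_j$ in $\fk_j$ for $j>i$, so it preserves every $\mu_j$. Hence these flows commute. They define a torus action on $\Omega$ with moment map $\mu=(\mu_1,\dots,\mu_n)$. Moreover $\mathcal H=\frac12Q(\mu,\mu)$, where $Q=\bigoplus y_iB|_{\mf t_i}$ is positive definite.

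Let $F$ be the first integral defined by a Killing field, and let $F_\nu$, $\nu\in\bigoplus\mf t_i$, be a Fourier component of $F$ for this action. It is again a first integral, and its derivative along the geodesic flow is $\sqrt{-1}\,Q(\mu,\nu)F_\nu$. Thus the function $Q(\mu,\nu)$ vanishes on the open set $\{F_\nu\ne0\}$, and so does its Hamiltonian vector field. That field sends $F_\nu$ to $\sqrt{-1}\,Q(\nu,\nu)F_\nu$. Therefore $F_\nu=0$ for $\nu\ne0$.

So $F$ Poisson commutes with each $B(P_i,P_i)=B(\mu_i,\mu_i)$. This means that $I_0$ preserves $g_B$ and the distributions $\fm_i$.

\emph{Step 2.} Put $\mf v=\fk_r\ominus\fh$, $\mf p=\fm_n$ and $L_Y=[Y,\cdot\,]_\fm$. The $g_B$-covariant derivative of an $I_0$-invariant tensor $A$ is $Y\mapsto\frac12L_Y\cdot A$, and it is $I_0$-invariant.

Let $X,X',X''\in\mf v$ and $Y,Y'\in\mf p$. If $A$ is the projection onto $\mf v$, then $(L_Y\cdot A)X=[Y,X]$. So the tensor $R_XY=[X,Y]$, extended by zero outside $\mf v\times\mf p$, is $I_0$-invariant. The Jacobi identity and \eqref{C} give
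\begin{gather*}
\big((L_Y\cdot R)_XY'\big)_{\mf p}=-[[X,Y],Y']_{\mf p},\\
-\tr\big([R_X,R_{X'}]R_{X''}\big)=d_nB([X,X'],X'').
\end{gather*}
Since $[\mf v,\mf p]=\mf p$ and $[\mf v,\mf v]\perp\mf p$, all components of the $3$-form $B([\,,\,],\,)$ on $\fm$ are $I_0$-invariant. Thus $I_0$ preserves $\nabla^0$, and so it normalizes the transvection group, whose Lie algebra is $\fg$.
\end{proof}

\begin{prop}\label{nr}
Let $g_x$ satisfy the hypotheses of Proposition \ref{iso}.
\begin{enumerate}
\item The metric $g_x$ is naturally reductive if and only if $H=\{e\}$ and $r=1$.
\item Let $g_{x'}$ be a metric on $G/H$ homothetic to $g_x$, which satisfies the same hypotheses for a second standard chain. If $H\ne\{e\}$, the members of the two chains have the same dimensions. If $H=\{e\}$ and both are subchains of one standard chain, then up to scaling the two metrics have the same eigenvalues relative to $B$, with multiplicities.
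\end{enumerate}
\end{prop}

\begin{proof}
(1) Sufficiency was recalled in Section 2. Let $\nabla'$ be the canonical connection of a naturally reductive structure, and let $D=\nabla'-\nabla^0$ at $o$. Both connections make $I_0$-invariant tensors parallel. Hence each $D_X$ preserves the $\fm_i$ and is a derivation of $[\,,\,]_\fm$. Let $X\in\fm_j$, $j\le r$, and $Y\in\fm_n$. By \eqref{U},
\[
D_XY+D_YX=2U(X,Y)=(1-x_j/x_n)[X,Y],
\]
and therefore $D_XY=(1-x_j/x_n)[X,Y]$. Apply $D_X$ to $[X',Y]$, where $X'\in\fm_1$. Since $\fk_r$ acts faithfully on $\fm_n$, we obtain
\[
(1-x_j/x_n)[X,X']=D_XX'\in\fm_1 .
\]
For $j=1$ this gives $[\fh,\fm_1]=0$, so $\kappa_0=0$ and $\fh=0$. If $r\ge2$, the case $j=2$ gives $[\fm_1,\fm_2]=0$, contrary to $d_1>0$.

(2) Let $H\ne\{e\}$. A homothety fixing $o$ induces an automorphism of $\fg$. It preserves $\fh$ and $B$, and maps the eigenspaces of $g_x$ to those of $g_{x'}$. By \eqref{T}, the only subalgebras which are sums of $\fh$ and eigenspaces of $g_x$ are the $\fk_i$. So the automorphism maps one chain to the other.

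Let $H=\{e\}$, and scale the metrics to be isometric. The dimension of $I_0$ determines the first member $\fk_1$, and hence $c_1$. Relative to the negative Killing form of $\fg\oplus\fk_1$, the quadratic form $\xi\mapsto|\xi(o)|^2$ on Killing fields has the nonzero eigenvalues
\[
x_1(1+1/c_1),\ x_2,\ \dots,\ x_n,
\]
with multiplicities $\dim\fm_i$. It remains to recover $x_1$.

Let $\pi_{\mf q}$ denote orthogonal projection onto a subspace $\mf q$. For a simple ideal $\fs$ of $\fg$ we have $\tr(C_i\pi_\fs)=\tr(\pi_{\fk_i}\pi_\fs)$. Since $C_i=\kappa_i+\ep\pi_{\fk_i}$, it follows that $\tr(\pi_{\fk_i}\pi_\fs)/\dim\fs=\kappa_i/(1-\ep)$ is independent of $\fs$. So the quadratic form given by the mean of $|\xi|^2$ over $G$ has a single eigenvalue on $\fg$. On $\fk_1$ its eigenvalue is $x_1/c_1$. As $\dim\fk_1<\dim\fg$, this determines $x_1$.
\end{proof}

We turn to the curvature. Put
\[
s_i=3N_i+4\ep,\qquad U_i=2\sum_{1\le j\le i}d_jx_j,\qquad V_i=\sum_{j>i}\frac{d_j}{x_j^2},\qquad
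\phi_i(z)=\frac{s_i}z-\frac{U_i}{z^2}+V_iz .
\]

\begin{lem}\label{ric}
The Ricci operator of $g_x$ acts on $\fm_i$ as the scalar $\frac14\phi_i(x_i)=\frac14\phi_{i-1}(x_i)$.
\end{lem}

\begin{proof}
For $X\in\fm_i$ and $Y\in\fm_{i'}$, formula (7.38) of \cite{Be} reads
\[
\Ric(X,Y)=\frac12B(X,Y)+\sum_{j,l\ge1}\Big(\frac{x_ix_{i'}}{4x_jx_l}-\frac{x_l}{2x_j}\Big)T_{jl}(X,Y).
\]
By \eqref{T} this vanishes for $i\ne i'$. Using $\sum_{j>i}d_j=1-c_i$, we find on $\fm_i$
\[
4\Ric=\Big(c_i+2\kappa_{i-1}-\frac2{x_i}\sum_{1\le j<i}d_jx_j+x_i^2\sum_{j>i}\frac{d_j}{x_j^2}\Big)B .
\]
Both expressions follow, because $c_i+2\kappa_{i-1}=s_i-2d_i=s_{i-1}+d_i$.
\end{proof}

For $t\in\R^r$ define polynomials $u_i,w_i$, $1\le i\le r$, by
\begin{equation}\label{uw}
u_1=2d_1,\quad u_{i+1}=2d_{i+1}+t_iu_i,\qquad w_r=d_n,\quad w_{i-1}=d_i+t_i^2w_i .
\end{equation}
Thus $u_i$ involves only $t_1,\dots,t_{i-1}$, and $w_i$ only $t_{i+1},\dots,t_r$.

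\begin{prop}\label{sys}
A strictly adapted metric $g_x$ is Einstein if and only if the ratios $t_i=x_i/x_{i+1}$ satisfy
\begin{equation}\label{E}
\Phi_i(t):=(1+t_i)u_i+t_iw_i=s_i,\qquad 1\le i\le r.
\end{equation}
Every positive solution of \eqref{E} gives an adapted Einstein metric.
\end{prop}

\begin{proof}
We have $u_i=U_i/x_i$ and $w_i=V_ix_{i+1}^2$. Therefore
\[
\phi_i(x_i)-\phi_i(x_{i+1})=\Big(\frac1{x_i}-\frac1{x_{i+1}}\Big)\big(s_i-\Phi_i(t)\big),
\]
and Lemma \ref{ric} applies.
\end{proof}

The system \eqref{E} is unchanged if $\ep$ and all $N_i$ are multiplied by one positive number. So we may use the values in Table A.

\section{Einstein metrics attached to standard chains}

We shall prove that \eqref{E} has exactly one real solution for every standard chain. The exceptional chains are those for which this solution has a coordinate equal to $1$.

\begin{lem}\label{deg}
The system \eqref{E} has a real solution, and all its real solutions are positive. If $\det D\Phi>0$ at each of them, then there is only one.
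\end{lem}

\begin{proof}
Let $t$ be a real solution. All $w_i$ are positive. We have $0<u_1<s_1$, since $s_1-u_1=c_1+2\kappa_0$. If $0<u_i<s_i$, then
\[
t_i=\frac{s_i-u_i}{u_i+w_i}>0,\qquad u_{i+1}>0,\qquad s_{i+1}-u_{i+1}=d_{i+1}+u_i+t_iw_i>0 .
\]
By induction $t$ is positive.

Choose $M>\max s_i/(2d_i)$, and define a continuous self-map $F$ of $[0,M]^r$ by
\[
F_i(t)=\max\{0,(s_i-u_i)/(u_i+w_i)\}.
\]
The same induction shows that its fixed points are exactly the real solutions of \eqref{E}. None lies on the boundary, so $\mathrm{id}-F$ has degree one. Near a fixed point, $t_i-F_i=(\Phi_i-s_i)/(u_i+w_i)$. Hence a solution with $\det D\Phi>0$ is isolated and has local degree one.
\end{proof}

\begin{lem}\label{jac}
Let $t$ be positive, with $t_i\le1$ for $i\ge2$. Suppose that $t_1\le1$, or that $r\ge2$ and
\begin{equation}\label{alt}
4\Big(\frac{t_1u_1}{u_1+w_1}\Big)^2t_2^2w_2<u_2 .
\end{equation}
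Then $\det D\Phi(t)>0$.
\end{lem}

\begin{proof}
It suffices to show that the real matrix $J=(t_j\,\partial\Phi_i/\partial t_j)$ has no eigenvalue in $(-\infty,0]$. Let $(J+\lambda)\sigma=0$ with $\lambda\ge0$ and $\sigma\in\R^r$. Let a dot denote the derivative in the direction $\dot t_i=t_i\sigma_i$, and put
\[
\xi_i=\dot u_i/u_i,\qquad \xi_i'=\xi_i+\sigma_i,\qquad\eta_i=\dot w_i/w_i .
\]
Then $\xi_1=\eta_r=0$, and the $i$-th equation is
\begin{equation}\label{lin}
u_i(\xi_i+t_i\xi_i')+t_iw_i(\eta_i+\sigma_i)+\lambda\sigma_i=0 .
\end{equation}
Consider the quadratic expressions
\[
E_i=4u_i\xi_i^2-t_i^2w_i(\eta_i+2\sigma_i)^2,\qquad E_i'=4t_iu_i\xi_i'^2-w_i\eta_i^2 .
\]
Using \eqref{lin} to eliminate $w_i$, we find
\begin{align*}
E_i-t_i^2E_i'&=4u_i(\xi_i^2-t_i^3\xi_i'^2)-4t_i^2w_i\sigma_i(\eta_i+\sigma_i)\\
&=4u_i(1-t_i)(\xi_i^2+t_i\xi_i\xi_i'+t_i^2\xi_i'^2)+4\lambda t_i\sigma_i^2 .
\end{align*}
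This is nonnegative if $t_i\le1$. For $i<r$, the recursions \eqref{uw} give
\[
E_i'=\frac{4\dot u_{i+1}^2}{u_{i+1}-2d_{i+1}}-\frac{\dot w_i^2}{w_i}\ \ge\ \frac{4\dot u_{i+1}^2}{u_{i+1}}-\frac{\dot w_i^2}{w_i-d_{i+1}}=E_{i+1},
\]
and equality forces $\dot u_{i+1}=0$, that is, $\xi_i'=\xi_{i+1}=0$.

If $t_1\le1$, we obtain
\[
0\ge E_1\ge t_1^2E_1'\ge t_1^2E_2\ge\dots\ge(t_1\cdots t_r)^2E_r'\ge0 .
\]
So equality holds throughout, all $\xi_i$ and $\xi_i'$ vanish, and $\sigma=0$.

Now assume \eqref{alt}. The first equation \eqref{lin} gives $|\sigma_1|\le|\dot w_1|/(u_1+w_1)$. Since $\dot u_2=t_1u_1\sigma_1$, we get
\[
E_2=4\dot u_2^2/u_2-\dot w_1^2/(t_2^2w_2)\le0,
\]
with equality only if $\dot w_1=\sigma_1=\xi_2=0$. The same string of inequalities, starting from $E_2$, again gives $\sigma=0$.
\end{proof}

To locate the solutions, put $a_i=t_{i-1}u_{i-1}$ and $b_i=t_{i+1}^2w_{i+1}$, with $a_1=b_r=0$. Then \eqref{E} becomes
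\begin{equation}\label{sign}
(1-t_i)(u_i+w_i)=N_{i+1}-4N_{i-1}-4\ep+2a_i+b_i .
\end{equation}
If $r\ge2$, then $2a_i+b_i>0$ at every real solution.

\begin{lem}\label{loc}
Let $r\ge2$ and let $t$ be a real solution of \eqref{E}.
\begin{enumerate}
\item If $\ep\le0$, then all $t_i<1$.
\item In Type A.1 we have $t_i<1$ for $i\ge2$, except that $t_2\le1$ for the sequence $(-\frac12,1,2,4)$.
\item If $t_1\ge1$ in Type A.1, then $(N_0,N_1,N_2)=(k,2k,4k)$, inequality \eqref{alt} holds, and $t_1t_2<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from \eqref{sign}, since $N_{i+1}\ge4N_{i-1}$ by Lemma \ref{const}.

In Type A.1 we have $\ep=1/2$ and $s_i=3N_i+2$. If $t_i\ge1$, then \eqref{sign} gives $N_{i+1}<4N_{i-1}+2$. Thus $N_{i-1}$ is a positive integer $m$, and $N_{i+1}/m$ is a composite number less than $6$. Hence
\begin{equation}\label{m}
N_i=2m,\quad N_{i+1}=4m,\quad 2a_i+b_i\le2,\quad t_i=\frac{4m+2-a_i}{4m+a_i+b_i}.
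\end{equation}

We claim that $u_i\le2N_i+1$ for all $i$. This holds for $i=1$, and for the induction step we need $t_iu_i\le2N_i+1$. That is clear if $t_i\le1$. Otherwise $u_i,w_i\ge2m$, and so $t_iu_i=s_i-u_i-t_iw_i\le2m+2\le2N_i+1$.

(2) Let $i\ge2$ and $t_i\ge1$. Write $a_i=1-\delta$ with $0\le\delta<1$. By \eqref{m} and \eqref{E},
\[
t_i\le1+\delta/2,\qquad a_it_iw_i\le a_i(s_i-2u_i)=(1-\delta)(2m+2\delta)\le2m .
\]
Hence $a_iw_{i-1}=a_i(m+t_i^2w_i)\le3m$. Multiply the $(i-1)$-th equation \eqref{E} by $u=u_{i-1}$:
\[
(3m+2)u=u^2+a_iu+a_iw_{i-1}\le u^2+u+3m .
\]
So $(u-1)(u-3m)\ge0$, strictly unless $a_i=1$. But $2\le u\le2m+1\le3m$. Therefore $m=1$, $a_i=1$ and $b_i=0$. This means $i=r=2$, the sequence is $(-\frac12,1,2,4)$, and $t_2=1$.

(3) Apply \eqref{m} with $i=1$ and $m=k$. We get $t_1\le3/2$, $u_1\le w_1$, $t_2^2w_2=b_1\le2$ and $u_2\ge6k$. So the left side of \eqref{alt} is at most $9/2<u_2$. Since $w_2\ge4k$, and $\sqrt b/(4k+b)$ increases on $[0,2]$,
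\[
t_1t_2\le\frac{4k+2}{4k+b_1}\sqrt{\frac{b_1}{4k}}\le\frac1{\sqrt{2k}}<1 .\qedhere
\]
\end{proof}

\begin{thm}\label{uniq}
For every standard chain of length $r\ge1$, the system \eqref{E} has exactly one real solution, and it is positive.
\end{thm}

\begin{proof}
For $r=1$ the system is one linear equation. For $r\ge2$, Lemmas \ref{deg}--\ref{loc} prove the assertion if $\ep\le0$ and in Type A.1. By Theorem \ref{main1} only Types A.2--A.7 remain. There the first equation expresses $t_1$ through $t=t_2$, and the second becomes $p(t)=0$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type&$t_1$&$p(t)$&root\\ \hline
A.2&$4/(5+t^2)$&$3t^3-9t^2+31t-29$&$t>1$\\
A.3&$5/(3+2t^2)$&$4t^3-8t^2+11t-7$&$t=1$\\
A.4&$3/(4+t^2)$&$4t^3-14t^2+37t-35$&$t>1$\\
A.5&$2/(2+t^2)$&$2t^3-4t^2+7t-5$&$t=1$\\
A.6&$21/(19+10t^2)$&$100t^3-200t^2+337t-233$&$1/2<t<1$\\
A.7&$3/(2+2t^2)$&$8t^3-10t^2+11t-7$&$3/4<t<1$\\ \hline
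\end{tabular}
\end{center}
In each case $p'$ has negative discriminant, so $p$ has one real root.
\end{proof}

\begin{defn}\label{res}
A sequence $(N_0,\dots,N_n)$ of Type A.1 is \emph{resonant} if it begins with $(k,2k,4k)$ and \eqref{E} has a rational solution of the form $(1,\frac1{3k},t_3,\dots,t_r)$.
\end{defn}

\begin{prop}\label{arith}
In Type A.1 with $r\ge2$, the real solution of \eqref{E} has $t_1=1$ if and only if the sequence is resonant. For $r=2$ the resonant sequences are $(k,2k,4k,18k^2+4k)$ with $k$ even. For $r=3$ there are none. For a resonant sequence with $r\ge4$, the number $k$ is even, $16k^2<N_3<18k^2+4k$, and $N_3/k$ is not a power of $2$.
\end{prop}

The proof is given in Appendix B.

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{sys} and Theorem \ref{uniq}, there is at most one strictly adapted Einstein metric up to scaling. It exists exactly when the solution $t$ has no coordinate equal to $1$. For $(-\frac12,1,2,4)$ the solution is $(\frac13,1)$. Hence the list of exceptions follows from Lemma \ref{loc}, the table above and Proposition \ref{arith}. The constants of an exceptional chain are shared by no other chain of Table A, so in a product all factors are the same.

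In the other cases the same results give $x_1<\dots<x_n$, with two exceptions. In Types A.2 and A.4 we have $x_1<x_3<x_2$. In Type A.1 with $t_1>1$ we have $x_2<x_1<x_3<\dots<x_n$. These cases satisfy condition (b) of Proposition \ref{iso}. So Proposition \ref{nr} always applies, and the metric is not naturally reductive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) The subchain of length zero gives $g_B$, and Theorem \ref{main2} treats those of length at least two. For a subchain of length one, \eqref{sign} shows that $1-t_1$ has the sign of $N_n-4N_0-4\ep$. If $\ep\le0$, this is at least $N_n-N_2>0$. By Table A it is also positive if $\ep>0$, except in Type A.3, where it is zero.

(2) All these metrics other than $g_B$ satisfy the hypotheses of Proposition \ref{iso} for their own subchains. Proposition \ref{nr}(1) identifies the naturally reductive ones. If $H\ne\{e\}$, this distinguishes $g_B$ from the others, which are distinguished from each other by Proposition \ref{nr}(2).

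If $H=\{e\}$, then $g_B$ is distinguished by the dimension of its isometry group. A metric with increasing $x_i$ determines its subchain through its eigenvalues and their multiplicities. The $x_i$ fail to increase only for the full chains of Types A.2 and A.4, and there no other subchain gives three eigenvalues.

(3) We may assume that there is an exceptional subchain. Then the chain is a product of copies of one chain in a simple group. By uniqueness of the de Rham decomposition it suffices to treat one factor, using rescaled standard metrics on the others.

In Type A.3, Bettiol and Friedman \cite[Theorem E]{BF} found five non-homothetic invariant Einstein metrics by a certified computation. On $\mathrm{Sp}(4)$ the three adapted metrics are naturally reductive, and Chen and Chen \cite{CC} found a left invariant Einstein metric which is not. In Type A.5 we add the standard chain $\R^6\subset3\su(3)\subset\mf e_6$. Its numbers are $(-1;2,5,14)$, so $t_1<1$, and it gives a fourth metric by Proposition \ref{nr}.

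It remains to replace each resonant subchain $(k,2k,4k,N_3,\dots,N)$. Suppose $N_3/k$ has an odd prime factor, and let $q$ be the least one. Use the chain $(k,qk,N_3,\dots,N)$. By Lemma \ref{loc}, or by \eqref{sign} if its length is one, it has an Einstein metric with increasing $x_i$. It is not a subchain of the given chain, since neither of $2k$ and $qk$ divides the other. Different resonant subchains receive different replacements.

If $N_3/k$ is a power of $2$, then $N_3=N$ by Proposition \ref{arith}, so there is at most one such subchain. Replace it by the standard chain $\fh\subset\sy(N-k)\oplus\sy(k)\subset\sy(N)$. In the units of Table A, this has $\kappa_0=k+\frac12$, $\kappa_1=\frac12(N+1)$ and $c_1=N-k+1$. Thus $t_1=(N+k+2)/(N-k)\ne1$. Its middle member has larger dimension than all other intermediate subalgebras used. Proposition \ref{nr} shows that the resulting $2^r$ metrics are pairwise non-homothetic.
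\end{proof}

\begin{rem}
Take a chain of equal blocks in $\mathrm{SU}(N)$ of length $r\ge2$, starting at the maximal torus $T$. Let $W\subset S_N$ be the iterated wreath product preserving all the partitions. It is transitive on the root planes in each $\fm_i$, so the adapted metrics are all the invariant metrics on $(\mathrm{SU}(N)/T)/W$. This homogeneous space therefore has exactly $2^r$ invariant Einstein metrics up to scaling.
\end{rem}

\appendix

\section{The cases in the proof of Theorem \ref{main1}}

We keep the notation of that proof, and rescale $B$ so that the long roots of $\fs$ have length one. Then $c_i$ is the dual Coxeter number of each simple ideal of $\bar\fl_i$. We use Dynkin's tables of indices and maximal subalgebras \cite{Dy}.

Let $\fl=\fl_i$ with $1\le i<r$, so that $\fl$ is not maximal in $\fs$. Let $\{X_a\}$ be an orthonormal basis of $\fk_i\ominus\fh$. For a module $W$ of the semisimple algebra $\bar\fl$, let $\tau(W)$ be the mean eigenvalue of $-\sum X_a^2$ on $W$, where $X_a$ acts through its $\bar\fl$-component. This number is additive on tensor products and positive on nontrivial modules. If $\bar\fl$ is simple, it is proportional to the mean Casimir eigenvalue. On every submodule of $\fs\ominus\fl$ it equals $\kappa_i-\kappa_0>0$. In particular $\fl$ contains the centralizer of $\bar\fl$ in $\fs$.

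\medskip
\noindent\textbf{The subalgebras $\fl_i$ for classical $\fs$.} Let $\fs$ be $\su(V)$, $\sy(V)$, or $\so(V)$ with $\dim V\ge7$. Since the simple ideals of $\bar\fl$ have index one, $V=V_0\oplus V_1\oplus\dots\oplus V_l$, where $\bar\fl$ acts trivially on $V_0$ and is a sum of blocks acting on $V_1,\dots,V_l$. The blocks are simple, except for $\so(4)$. If $l\ge2$ then $V_0=0$, for otherwise $\tau(V_1\otimes V_2)>\tau(V_1\otimes V_0)$.

For $\fs=\sy(N)$ the blocks are $\sy(m)$ on $\mathbb H^m$, with $m=c_i-1$. As $\fl_1$ is not maximal, it has $l\ge2$ and $V_0=0$. Then $V_0=0$ for all larger $\fl_i$ too, including $\fl_r$. So each $\fl_i$ is a sum of equal blocks $\sy(m)$, with $\kappa_i=m+\frac12$. Thus $\ep=\frac12$ and $m=N_i$.

For the other classical algebras the blocks are listed below. Let $\mf n_j$ be the normalizer of a block in $\mf u(V_j)$ or $\so(V_j)$, and $W_j$ its orthogonal complement there. The Casimir constants of $\mf n_j$ on $V_j$ and $W_j$ are denoted by $\alpha_j/2$ and $\beta_j$.
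\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fs$&block&$c_i$&$\alpha_j$&$\beta_j$\\ \hline
$\su(V)$&$\su(m)$ on $\C^m$&$m$&$m$&$W_j=0$\\
&$\sy(m)$ on $\C^{2m}$, $m\ge2$&$m+1$&$m+\frac12+\frac1{2m}$&$m$\\ \hline
$\so(V)$&$\so(m)$ on $\R^m$, $m\ge4$&$m-2$&$m-1$&$W_j=0$\\
&$\sy(1)$ on $\mathbb H$&$2$&$3$&$W_j=0$\\
&$\su(m)$ on $\C^m$, $m\ge3$&$m$&$m$&$m-1$\\
&$\sy(m)$ on $\mathbb H^m$, $m\ge2$&$m+1$&$m+\frac12+\frac3{2m}$&$m+\frac2m$\\
&$\so(7)$ on $\R^8$&$5$&$21/4$&$3$\\
&$\fg_2$ on $\R^7$&$4$&$4$&$2$\\ \hline
\end{tabular}
\end{center}
Suppose $l\ge2$, with $\alpha_1\le\alpha_2$. Evaluating $C_i$ on $V_1\otimes V_2$ gives $\alpha_1\le\frac12(\alpha_1+\alpha_2)=\kappa_i<c_i$. So the first block is $\sy(m)$ with $m\ge2$. But then $\kappa_i=\beta_1<\alpha_1$, a contradiction.

Thus $l=1$. Both $V_0$ and $W_1$ are nonzero, since otherwise $\fs\ominus\fl$ would be irreducible. Hence $\tau(V_1)=\tau(W_1)$, and the block has equal Casimir constants on $V_1$ and $W_1$. These constants are $(\frac{2m+1}4,m)$ for $\sy(m)$, $(\frac{m^2-1}{2m},\frac{(m-2)(m+1)}m)$ for $\su(m)$, and $(\frac{21}8,3)$ for $\so(7)$. Only $\su(3)$ and $\fg_2$ remain. For both, $2\beta_1=2\kappa_i=\alpha_1+\dim V_0-1$ gives $\fs=\so(8)$.

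\medskip
\noindent\textbf{The subalgebras $\fl_i$ for exceptional $\fs$.} Here $\fl$ occurs in Theorem \ref{WZ}, and has a simple ideal of index one. Apart from the first entries for $\mf f_4,\mf e_6,\mf e_7$, such subalgebras have the following $(c_i,\kappa_i)$:
\begin{itemize}
\item $(2,3)$ for $\su(2)\oplus\so(6)$, $7\su(2)$ and $8\su(2)$;
\item $(3,4)$, $(5,6)$, $(6,7)$ for $4\su(3)$, $2\su(5)$, $2\so(8)$ respectively.
\end{itemize}
All of these have $\ep<0$.

So if $\fs$ is not symplectic, $\fl=\fa\oplus\mf z$ is one of five subalgebras, with $\fa=\bar\fl$ and $\mf z\subset\fh$. We list them with the Casimir constant $\zeta$ of $\mf z$ on $\fs\ominus\fl$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\fs$&$\so(8)$&$\so(8)$&$\mf f_4$&$\mf e_6$&$\mf e_7$\\ \hline
$\fa$&$\fg_2$&$\su(3)$&$\so(8)$&$\so(8)$&$\so(8)$\\
$\mf z$&$0$&$\R^2$&$0$&$\R^2$&$3\su(2)$\\
$\zeta$&$0$&$2/3$&$0$&$1/2$&$3/2$\\ \hline
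\end{tabular}
\end{center}
No two of them are nested in the same $\fs$, so $r=2$. In the first case $\fl_2=\so(7)$. In the others $\fs\ominus\fl_1$ has three inequivalent irreducible summands, permuted by automorphisms, and $\fl_2$ is obtained by adding one of them. This gives the columns $\fk_1,\fk_2$ of Table A.

\medskip
\noindent\textbf{The subalgebra $\fh$ for symplectic $\fs$.} Note first that, for any $\fs$, we have $C_0=\kappa_0$ on the projection of $\fm$ to $\fs$, which is $\fs\ominus(\fh\cap\fs)$.

Let $\fs=\sy(N)$ and $\fh\ne0$. Decompose $\mathbb H^N$ into irreducible quaternionic $\fh$-modules $W_p$, with Casimir constants $\gamma_p$. There are at least four of them. The trace of $C_0$ on the off-diagonal blocks gives $\gamma_p+\gamma_q=\kappa_0$ for $p\ne q$. So $\gamma_p=\kappa_0/2$.

Let $v\in W_p$ be a highest weight vector, of weight $\lambda\ne0$. On $v^2\in S^2W_p=\sy(W_p)_\C$, the operator $C_0$ has eigenvalue $2\gamma_p+2|\lambda|^2>\kappa_0$. Hence $v^2\in\fh_\C$, and $2\lambda$ is the highest root of a simple ideal of $\fh$ lying in $\sy(W_p)$. A highest root is twice a weight only for $\sy(m)$ and its defining module. So this ideal is $\sy(W_p)$. As the $\gamma_p$ are equal, the $W_p$ have equal dimensions. This is Type A.1.

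\medskip
\noindent\textbf{The subalgebra $\fh$ in the other five cases.} Let $\mf f$ be the projection of $\fh$ to $\fa$. Then $\mf f'=\fh\cap\fa$ is an ideal of $\mf f$, and $\mf f'\ne\fa$. Put $C'=-\sum X_a^2$ and $\omega=\sum|X_a|^2$, where the $X_a$ are now the $\fa$-components of an orthonormal basis of $\fh$. We use three facts.
\begin{itemize}
\item $\omega\ge\dim\mf f'$, with equality if and only if $\mf f=\mf f'$.
\item The mean of $C'$ on an irreducible $\fa$-module is $\omega/\dim\fa$ times the Casimir constant of that module.
\item $C'$ is the scalar $\gamma=\kappa_0-\zeta$ on $\R^7$, on $\C^3$, or on all three $8$-dimensional modules, since these make up $\fs\ominus\fl_1$.
\end{itemize}

\emph{Case $\fa=\fg_2$.} If $\mf f$ is reducible on $\R^7$, an off-diagonal block of $\so(7)$ gives $\kappa_0=2\gamma$. Otherwise either $\mf f=\fa$ and $\kappa_0=2\gamma$, or $\mf f$ is the principal $\su(2)$ and $\kappa_0=5\gamma/2$. Since $\gamma=\kappa_0$, we get $\fh=0$. This is Type A.2.

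\emph{Case $\fa=\su(3)\ne\mf f$.} Either $\mf f\subset\mf u(2)$ or $\mf f=\so(3)$. The trace on $\fa\ominus\mf u(2)$, or on $\fa\ominus\so(3)$, gives $\kappa_0=3\gamma$. Thus $\kappa_0=1$ and $\omega=6\gamma=2$. The trace on $\fa$ is
\[
6=3\omega=8-\dim\mf f'+\tr C_0|_{\mf f'}.
\]
As $\dim\mf f'\le2$, it follows that $\mf f=\mf f'$ is a Cartan subalgebra. This is Type A.3.

\emph{Case $\fa=\so(8)\ne\mf f$.} Either $\mf f$ is reducible on an $8$-dimensional module, or it is $\su(3)$ in its adjoint representation. An off-diagonal block, or $\fa\ominus\su(3)$, gives $\kappa_0=2\gamma$. Thus $\kappa_0=2\zeta$ and $\omega=8\zeta$.

For $\mf f_4$ we get $\fh=0$, which is Type A.4. For $\mf e_6$ we have $\dim\mf f'\le4$ and $24=28-\dim\mf f'+\tr C_0|_{\mf f'}$. So $\mf f=\mf f'$ is a Cartan subalgebra, which is Type A.5. For $\mf e_7$ we have $c_1=2\kappa_0$, so $(\fk_1,\fh)$ is a symmetric pair by Lemma \ref{const}. Its involution preserves $\fa$, because $\mf f\ne\fa$. So $\mf f=\mf f'$ is a symmetric subalgebra of dimension $12$, namely $4\su(2)$. This is Type A.7.

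\emph{Case $\mf f=\fa$, for $\fa=\su(3)$ or $\so(8)$.} Here $\mf f'=0$, so $\kappa_0=9\gamma/4$ or $12\gamma/7$ respectively. Since $0<2\kappa_0\le c_1$, we get $\kappa_0=6/5$ and $\fs=\so(8)$ or $\mf e_6$. Before rescaling, $(\ep,\kappa_0)$ is $(\frac16,\frac15)$ or $(\frac16,\frac1{10})$. These values arise in no other case, so all simple ideals of $\fg$ are of the same kind. The simple ideal of $\fh$ that maps onto $\fa$ is then diagonal in $m$ copies of $\fa$, and $\kappa_0=c_1/m$. This is impossible for $c_1=3$. For $c_1=6$ it gives $m=5$, which is Type A.6.

This completes the proof of Theorem \ref{main1}. The Casimir constants computed above also show that the chains of Table A are standard.

\section{The resonant sequences in Proposition \ref{arith}}

A resonant sequence has $t_1=1$ by Theorem \ref{uniq}. Conversely, suppose $t_1=1$. By Lemma \ref{loc} and \eqref{m}, the sequence begins with $(k,2k,4k)$, and $t_2^2w_2=2$, $u_2=6k$. The second equation \eqref{E} becomes $(t_2-1)(3kt_2-1)=0$. Since $t_2<1$,
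\[
t_2=\frac1{3k},\qquad w_2=18k^2,\qquad t_2u_2=2 .
\]
For $i\ge3$, the remaining unknowns are found successively from
\begin{equation}\label{quad}
u_it_i^2-(s_i-u_i)t_i+w_{i-1}-d_i=0,\qquad w_i=(w_{i-1}-d_i)/t_i^2,
\end{equation}
and the process must end with $w_r=d_n$. So the real field $\mathbb Q(t_1,\dots,t_r)$ is a tower of quadratic extensions. If it were larger than $\mathbb Q$, it would have a nontrivial automorphism. This would produce a second real solution of \eqref{E}, contrary to Theorem \ref{uniq}. Hence $t$ is rational and the sequence is resonant. Equations \eqref{quad} are the finite test mentioned in the Introduction.

For $r=2$ the condition is $d_3=18k^2$. Then $4k$ divides $N_3$ exactly when $k$ is even.

From now on let $r\ge3$. Then $18k^2-d_3=t_3^2w_3>0$, so $N_3<18k^2+4k$. For $i=3$ the discriminant in \eqref{quad} is
\[
(d_3+12k)^2-8(d_3+1)(18k^2-d_3)=d_3\big(9d_3-8(18k^2-3k-1)\big).
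\]
It is nonnegative, which gives $N_3=d_3+4k>16k^2$.

Let $v$ be the $2$-adic valuation. We claim that
\begin{equation}\label{two}
v(18k^2+4k)\ge v(N_3).
\end{equation}
Scale the Einstein metric so that $x_3=1$. Then $U_3=2+2d_3$ and $V_3=18k^2+4k-N_3$. By Lemma \ref{ric}, $z=x_{j+1}$ is a root of
\[
V_jz^3-(18k^2+12k)z^2+s_jz-U_j,\qquad 3\le j\le r .
\]
If \eqref{two} fails, then $m=v(V_3)$ satisfies $1\le m<v(N_3)$. Suppose $v(U_j)=1$ and $v(V_j)=m$, as is the case for $j=3$. All four coefficients are even. If $v(z)>0$, the last term has strictly smallest valuation. If $v(z)\le-m$, the first term does. Therefore $-m<v(z)\le0$.

Since $N_3$ divides $d_{j+1}$, the numbers $U_{j+1}=U_j+2d_{j+1}z$ and $V_{j+1}=V_j-d_{j+1}/z^2$ again have valuations $1$ and $m$. By induction $V_n\ne0$, which is false. This proves \eqref{two}.

As $4k$ divides $N_3$, \eqref{two} shows that $k$ is even. If $N_3/k$ were a power of $2$, then $N_3$ would divide $18k^2+4k$. This is incompatible with $16k^2<N_3<18k^2+4k$.

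Finally let $r=3$. Then $t_3=(d_3+12k)/(2+2d_3+d_4)$, where $4k$ divides $d_3$ and $d_4$. So $t_3=2kA/D$ with integers $A,D$ and $D$ prime to $2k$. The positive integer $18k^2-d_3=t_3^2d_4$ is then divisible by $16k^3$. This is impossible for $k\ge2$, and Proposition \ref{arith} is proved.

\end{document}
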